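\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\noindent{\large\bf Subgroups, Frobenius, and Toroidal Geometry}

\addtocounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
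\end{center}
\section{INTRODUCTION}

\subsection{Statement}
Let $k$ be a perfect field of characteristic $p>0$. We prove two resolution theorems which hold in every dimension and for every $p$.

\begin{thm}\label{groups}
Let $G$ be a smooth connected algebraic group over $k$. Let $Z_1,\dots,Z_r\subsetneq G$ be closed subschemes, each of which is, over $\bar k$, a coset of a closed subgroup scheme. Put $U=G\setminus\bigcup Z_i$. Then there is a projective birational morphism $f:Y\to G$, an isomorphism over $U$, such that $Y$ is smooth, $Y\setminus U$ is a strict normal crossings divisor, and every $f^{-1}(Z_i)$ is a Cartier divisor.
\end{thm}

The group need not be commutative or affine, and the subgroups need not be reduced. For vector groups we can also treat the boundary at infinity. Call $P\in k[x_1,\dots,x_n]$ {\bf affine additive} if $P=L-c$, with $c\in k$ and $L=\sum a_{je}x_j^{p^e}\neq0$.

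\begin{thm}\label{infinity}
Let $P_1,\dots,P_m$ be affine additive polynomials defining a finite morphism $V=\bA^n\to\bA^m$. Let $X\supset V$ be the normalization, in $k(V)$, of the closure of its image in $(\bP^1)^m$. Fix $0\le m'\le m$, and let $U\subset V$ be the open set $P_1\cdots P_{m'}\ne0$. Then there is a projective birational morphism $Y\to X$, an isomorphism over $U$, such that $Y$ is smooth and $Y\setminus U$ is a strict normal crossings divisor.
\end{thm}

\begin{cor}\label{quotients}
Let a finite subgroup $\Gamma\subset k^n$ act on $(\bP^1)^n$ by translations. Then $(\bP^1)^n/\Gamma$ has a projective resolution of singularities which is an isomorphism over $\bA^n/\Gamma$ and has strict normal crossings boundary.
\end{cor}

\begin{rem}
The essential blowup is explicit. Let $I_i$ be the ideal of $Z_i$; in Theorem \ref{infinity}, take the ideals of the poles of $P_1,\dots,P_m$ and of the zeros of $P_1,\dots,P_{m'}$. For large $N$ one blows up
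$$J_N=\prod_i I_i\cdot\prod_{i\ne j}\ \prod_{e=0}^{N}\big(I_i+I_j^{p^e}\big)$$
and normalizes. The result is the quotient of a toroidal variety by a torus acting with finite stabilizers. Thus only tame singularities remain.
\end{rem}

\begin{rem}
The argument of Abramovich and de Jong stops in characteristic $p$ at a quotient by a wild group action, and they ask how far such a quotient can still be made toroidal \cite[0.3.2]{AdJ}. The first case to consider is a $p$-group acting on rational curves, where it acts by translations. Corollary \ref{quotients} settles this for products of such actions.
\end{rem}

\subsection{Structure of the proof}
\begin{enumerate}
\item We introduce variables $t_i$, adjoin the fractions $I_i/t_i$, and normalize. This gives a family over a toric variety. The aim is to make it smooth by subdividing the base and extracting $p$-power roots of the $t_i$.
\item By compactness, we may fix a total ordering of all the monomials $t_i^{p^e}$.
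\item The ordering arranges the relevant sums of Frobenius powers of the $I_i$ into chains which are periodic under Frobenius. Each member is generated by powers of suitable coordinates. Periodicity provides one coordinate system for all the members, and in it the family is visibly smooth.
\item We divide by the torus and remove the stabilizers by a theorem of Bergh.
\end{enumerate}

\subsection{What is not shown}
The results fall well short of resolution of singularities in characteristic $p$. They concern a special class of subschemes, and step (3) has no counterpart here for an arbitrary ideal. Corollary \ref{quotients} does not repair the proof of \cite{AdJ}, which would require families of curves of any genus over a base on which the group also acts. We also do not show that $Y\to G$ can be taken to be a sequence of blowups with smooth centers.

\subsection{Earlier work}
Resolution in characteristic $p$ is known in dimension at most three \cite{CP}. Perry and Schreieder \cite{PS} have sketched a proof for $p$ large relative to the dimension. In all dimensions and all characteristics it is known for special classes, notably toroidal and binomial varieties \cite{KKMS,BM}. Wild quotients of products of two curves were studied by Lorenzini \cite{Lo}.

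When all intersections of the $Z_i$ are smooth, as is automatic in characteristic $0$, Theorem \ref{groups} is given by the wonderful models of De Concini--Procesi and Li \cite{DP,Li}. In characteristic $p$ this hypothesis fails even for the curves $y=0$ and $y=x^p$ in $\bG_a^2$.

Several ideas below come from elsewhere. Step (1) is a normalized form of Tevelev's criterion for sch\"on compactifications \cite{Te}, and the rings involved are multi-centered dilatations \cite{Ma}. The idea of considering all Frobenius twists at once is taken from the Frobenius flocks of Bollen, Draisma and Pendavingh \cite{BDP}. Lemma \ref{basis} is a twisted version of the classical splitting of vector bundles on $\bP^1$. Step (4) descends from the torification of \cite{AdJ}.

\subsection{Terminology}
Varieties are geometrically integral. The letters $q,q',q_i,Q$ denote powers $p^e$ with $e\geq 0$. For an ideal $I$, we write $I^{[q]}$ for the ideal generated by the $q$-th powers of its elements.

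Suppose that $k=\bar k$, and let $\cO$ be the local ring of a smooth variety at a closed point. An ideal $\fa\subset\cO$ is {\bf standard} if
$$\fa\widehat\cO=(x_1^{q_1},\dots,x_c^{q_c})$$
for some part $x_1,\dots,x_c$ of a regular system of parameters of $\widehat\cO$. We allow $c=0$.

This condition depends only on the $k$-algebra $\widehat\cO/\fa\widehat\cO$. Indeed, suppose that algebra is $k[[x_1,\dots,x_b]]/(x_1^{q_1},\dots,x_c^{q_c})$, where we may assume all $q_l>1$. Lift $x_1,\dots,x_b$ to $\widehat\cO$ and complete them to a regular system of parameters by elements of $\fa$. In these coordinates $\fa$ is standard.

Two published theorems are used.

\begin{thm}[{Dieudonn\'e--Cartier; \cite[Exp.~VII$_{\rm B}$, \S5]{SGA}}]\label{DC}
The completed local ring at the identity of a group scheme of finite type over $\bar k$ is isomorphic to $\bar k[[x_1,\dots,x_b]]/(x_1^{q_1},\dots,x_c^{q_c})$ for some $c\le b$ and some $q_l$.
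\end{thm}

\begin{thm}[{Bergh \cite[Theorem 1.2]{Be}}]\label{bergh}
Let $\cX$ be a smooth tame stack of finite type over $k$ with diagonalizable stabilizers. Let $E$ be an ordered family of smooth divisors on $\cX$ with normal crossings. There is a sequence of blowups in smooth centers and of root constructions along boundary divisors, after which the coarse space is smooth and the boundary induces a strict normal crossings divisor on it. Here the boundary consists of the transform of $E$ and the exceptional divisors. The sequence is functorial for smooth stabilizer preserving morphisms.
\end{thm}

\section{The proof}

\subsection{A family over a toric base}\label{family}
Let $X$ be a normal variety with nonzero coherent ideals $I_1,\dots,I_r$, and let $U=X\setminus\bigcup V(I_i)$. For a rational polyhedral cone $\sigma\subset\bR^r_{\ge0}$ put
$$A_{\sigma,Q}=k\big[t^a : a\in\sigma^\vee\cap\tfrac1Q\bZ^r\big],\qquad T_{\sigma,Q}=\Spec A_{\sigma,Q}.$$
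Let $\cD_{\sigma,Q}$ be the normalization of the sheaf of domains
$$(\cO_X\otimes_k A_{\sigma,Q})[I_1/t_1,\dots,I_r/t_r].$$
Let $W_{\sigma,Q}\subset\Spec_X\cD_{\sigma,Q}$ be the open set on which every $I_i/t_i$ generates the unit ideal. Over the dense torus $\bT$ of $T_{\sigma,Q}$ this is $U\times\bT$. We call $(\sigma,Q)$ {\bf good} if $W_{\sigma,Q}\to T_{\sigma,Q}$ is smooth.

\begin{lem}\label{basechange}
If $(\sigma,Q)$ is good, $\sigma'\subset\sigma$ and $Q\mid Q'$, then $(\sigma',Q')$ is good.
\end{lem}

\begin{proof}
The scheme $W_{\sigma,Q}\times_{T_{\sigma,Q}}T_{\sigma',Q'}$ is smooth over $T_{\sigma',Q'}$ with integral generic fiber. It is therefore normal and integral. By construction, $W_{\sigma',Q'}$ is the normalization of its dominant component, so the two schemes coincide.
\end{proof}

Let $w_1,\dots,w_r$ be the coordinates on $\bR^r$. Let $\Sigma_N$ be the subdivision of $\bR^r_{\ge0}$ by the hyperplanes $w_i=p^ew_j$, for $i\ne j$ and $0\le e\le N$. The heart of the paper is the following statement.

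\begin{prp}\label{key}
Suppose that one of the following holds:
\begin{enumerate}
\item[\bf a.] $X=G$ and $I_i$ is the ideal of $Z_i$, as in Theorem \ref{groups};
\item[\bf b.] $X$ is as in Theorem \ref{infinity}, $I_i$ is the ideal of the polar divisor of $P_i$ for $i\le m$, and $I_{m+j}$ is the ideal of the zero divisor of $P_j$ for $j\le m'$.
\end{enumerate}
Then there is an $N$ such that $(\sigma,p^N)$ is good for every maximal cone $\sigma$ of $\Sigma_N$.
\end{prp}

\subsection{Reduction steps}\label{reduction}
Normalization commutes with the extension $\bar k/k$, and smoothness descends. So we assume $k=\bar k$ until the end of \ref{atinfinity}.

Suppose that Proposition \ref{key} fails. Each maximal cone of $\Sigma_{N+1}$ lies in a unique maximal cone of $\Sigma_N$. By Lemma \ref{basechange} and K\"onig's lemma, there is a sequence
$$\sigma_0\supset\sigma_1\supset\cdots$$
of maximal cones $\sigma_N\in\Sigma_N$ such that no $(\sigma_N,p^N)$ is good. It is therefore enough to fix an arbitrary nested sequence of maximal cones, and to show that $(\sigma_N,p^N)$ is good for large $N$. Write $A_N=A_{\sigma_N,p^N}$.

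A {\bf symbol} is a monomial $t_i^{p^e}$ with $e\in\bZ$. Put
$$t_i^{p^e}\preceq t_j^{p^f}\quad\text{if}\quad p^ew_i\le p^fw_j\ \text{ on $\sigma_N$ for large $N$}.$$
This is a total order on the symbols, because the $\sigma_N$ have full dimension. It is preserved by $\theta\mapsto\theta^p$, and $\theta\prec\theta^p$. We use it through the following fact.
\begin{equation}\label{ratio}
\text{If $\theta\preceq\theta'$, then $\theta$ and $\theta'/\theta$ lie in $A_N$ for all large $N$.}
\end{equation}
Each argument below uses (\ref{ratio}) for finitely many pairs only.

Say that two indices $i,j$ lie in the same {\bf block} if $t_i\preceq t_j^q$ and $t_j\preceq t_i^q$ for some $q$. The symbols of one block are ordered like $\bZ$. The blocks are totally ordered, and every symbol of a higher block exceeds every symbol of a lower one. The same remarks apply to any subset of the indices.

\subsection{Local description}\label{local}

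\begin{dfn}\label{clean}
Let $X$ be smooth. A finite family of ideals on $X$ is {\bf Frobenius clean} if for every closed point $x$ there is a set $\cS$ of standard ideals of $\cO_{X,x}$ such that
\begin{itemize}
\item $\cS$ is closed under sums, radicals, and $\fa\mapsto\fa^{[p]}$, and
\item $\cS$ contains the stalk of each member of the family which vanishes at $x$.
\end{itemize}
\end{dfn}

\begin{lem}\label{cosets}
In a smooth connected algebraic group $G$, the ideals of finitely many cosets of closed subgroup schemes are Frobenius clean.
\end{lem}

\begin{proof}
A coset through $x$ has the form $xH$. After translating, we may assume that $x$ is the identity. Let $\cS$ consist of the stalks $I_H$ of the ideals of all closed subgroup schemes $H$. These are standard by Theorem \ref{DC}.

The sum $I_H+I_{H'}$ defines $H\cap H'$. The radical of $I_H$ defines $H_{\rm red}$, which is a subgroup since $k$ is perfect. Finally, $I_H^{[p]}$ defines the inverse image of $H^{(p)}$ under the Frobenius homomorphism $G\to G^{(p)}$.
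\end{proof}

\subsubsection{A single block}
Let $(\cO,\fm)$ be the local ring of a smooth variety at a closed point. Let $C$ be a block, and let $I_i\subset\fm$, $i\in C$, be ideals such that every sum $\sum_{i\in C}I_i^{[q_i]}$ is standard. All symbols in the next lemma belong to $C$.

Call a symbol $\eta$ {\bf large} if $\eta\succeq t_i$ for all $i\in C$. For symbols $\theta,\eta$, let $q(\theta,\eta)$ be the least power $q\ge1$ of $p$ with $\theta^q\succeq\eta$. For large $\eta$ put
$$\fa(\eta)=\sum_{i\in C}I_i^{[q(t_i,\eta)]}.$$
These ideals decrease as $\eta$ increases. They are periodic, in the sense that
\begin{equation}\label{periodic}
\fa(\eta^p)=\fa(\eta)^{[p]}.
\end{equation}

\begin{lem}\label{coordinates}
There are a part $y_1,\dots,y_c$ of a regular system of parameters of $\cO$, and symbols $\tau_1,\dots,\tau_c$, such that for every large $\eta$
$$\fa(\eta)=\big(y_1^{q(\tau_1,\eta)},\dots,y_c^{q(\tau_c,\eta)}\big).$$
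\end{lem}

\begin{proof}
For any symbol $\theta$, choose $q$ such that $\theta^q$ is large, and put
$$\fb_\theta=\{y\in\cO : y^q\in\fa(\theta^q)\}.$$
This is an ideal contained in $\fm$. It is independent of $q$, by (\ref{periodic}) and the faithful flatness of Frobenius on $\cO$. Let $V_\theta$ be its image in $\fm/\fm^2$.

The $V_\theta$ form a decreasing filtration. It is eventually zero, since $\fb_{\eta^p}=\fa(\eta)^{[p]}\subset\fm^2$ for large $\eta$. Hence we can choose symbols $\tau_l$ and elements $y_l\in\fb_{\tau_l}$, $1\le l\le c$, such that for every $\theta$ the $y_l$ with $\tau_l\succeq\theta$ give a basis of $V_\theta$.

Fix a large $\eta$, and write $\fa=\fa(\eta)$ and $q_l=q(\tau_l,\eta)$. We have $y_l\in\fb_{\eta^{1/q_l}}$, so $y_l^{q_l}\in\fa$. To see that these elements generate $\fa$, we may pass to $\widehat\cO$. There $\fa$ is generated by $x_1^{q'_1},\dots,x_b^{q'_b}$, for some regular parameters $x_j$.

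For $q=p^e$, the ideal $\fb_{\eta^{1/q}}$ is the kernel of a map of finite $\cO$-modules $\cO\to F^e_*(\cO/\fa)$. Its formation therefore commutes with completion, and
\begin{equation}\label{root}
\fb_{\eta^{1/q}}\widehat\cO=(x_j : q'_j\le q)+(x_j^{q'_j/q} : q'_j>q).
\end{equation}
So $V_{\eta^{1/q}}$ has two bases: the $x_j$ with $q_j'\le q$, and the $y_l$ with $q_l\le q$. As this holds for every $q$, we have $b=c$, and we may number the $x_j$ so that $q'_j=q_j$.

By (\ref{root}) we can write
$$y_l=\sum_{q_j\le q_l}a_{lj}x_j+\sum_{q_j>q_l}a_{lj}x_j^{q_j/q_l},\qquad a_{lj}\in\widehat\cO.$$
Comparing the two bases shows that, for each $q$, the square matrix $(a_{lj})_{q_l=q_j=q}$ is invertible modulo $\fm$. Raising to the power $q_l$ gives
$$y_l^{q_l}\equiv\sum_{q_j\ge q_l}a_{lj}^{q_l}\,x_j^{q_j}\pmod{\fm\fa\widehat\cO}.$$
This system is block triangular, and its diagonal blocks are invertible modulo $\fm$. By Nakayama's lemma, the $y_l^{q_l}$ generate $\fa$.
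\end{proof}

\subsubsection{Several blocks}

\begin{prp}\label{smooth}
Let $X$ be smooth, let $S\subset\{1,\dots,r\}$, and let $(I_i)_{i\in S}$ be Frobenius clean. For all large $N$, the normalization of
$$D=(\cO_X\otimes A_N)[I_i/t_i : i\in S]$$
is smooth over $A_N$.
\end{prp}

\begin{proof}
As $X$ is quasi-compact, it suffices to find a neighborhood of each closed point $x$ on which the assertion holds for all large $N$. An ideal which is trivial near $x$ merely inverts $t_i$. So we may assume that every $I_i$, $i\in S$, vanishes at $x$. Put $\cO=\cO_{X,x}$, and let $\cS$ be as in Definition \ref{clean}.

List the blocks $C_1,C_2,\dots$ of $S$ from the highest to the lowest. Put $\fp_0=0$, and let $\fp_h\in\cS$ be the radical of $\fp_{h-1}+\sum_{i\in C_h}I_i$. We construct parameters $y_l$ and symbols $\tau_l$ in stages, so that the $y_l$ of stages $\le h$ generate $\fp_h$.

At stage $h$, the ring $\cO/\fp_{h-1}$ is regular by induction. The ideals $\fp_{h-1}+\sum_{i\in C_h}I_i^{[q_i]}$ belong to $\cS$. Being standard depends only on the quotient ring, so their images in $\cO/\fp_{h-1}$ are standard. Apply Lemma \ref{coordinates} in this ring, and lift the resulting parameters to $\cO$. Taking radicals in the lemma shows that they generate $\fp_h$ modulo $\fp_{h-1}$.

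Choose $q$ such that all $\tau_l^q$ and $t_i^q$ are large in their blocks. For $l$ of stage $h$ and $i\in C_h$, the lemma gives
\begin{align}
y_l^q&\in\fp_{h-1}+\sum_{j\in C_h}I_j^{[q(t_j,\tau_l^q)]},\label{first}\\
I_i^{[q]}&\subset\fp_{h-1}+\big(y_j^{q(\tau_j,t_i^q)} : j\text{ of stage }h\big).\label{second}
\end{align}
Complete the parameters $y_1,\dots,y_c$ of all stages to a regular system $y_1,\dots,y_n$. Shrink $X$ to an affine neighborhood of $x$ on which $y:X\to\bA^n$ is \'etale and (\ref{first}), (\ref{second}) hold. Here $\fp_h$ now denotes the ideal generated by the $y_l$ of stages $\le h$. For large $N$ put
$$D'=(\cO_X\otimes A_N)[z_1,\dots,z_c],\qquad z_l=y_l/\tau_l.$$

{\em The ring $D'$ is smooth over $A_N$.} The ring
$$\cO_X\otimes_{k[y_1,\dots,y_n]}A_N[z_1,\dots,z_c,y_{c+1},\dots,y_n]$$
is \'etale over a polynomial ring over $A_N$. In particular it is flat over $A_N$, so it embeds in its localization at $t_1\cdots t_r$. The image of this embedding is $D'$. Hence $D'$ is smooth over $A_N$, and therefore normal.

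{\em The ring $D'$ is the normalization of $D$.} If $\theta$ is a symbol of $C_h$ and $j$ has stage $<h$, then $\tau_j\succeq\theta$. By (\ref{ratio}),
\begin{equation}\label{earlier}
y_j/\theta=(\tau_j/\theta)\,z_j\in A_Nz_j.
\end{equation}
Divide (\ref{second}) by $t_i^q$, and use (\ref{ratio}) and (\ref{earlier}). We find $(g/t_i)^q\in D'$ for all $g\in I_i$. Since $D'$ is normal, $D\subset D'$.

Now divide (\ref{first}) by $\tau_l^q$. We find that $z_l^q$ lies in the ring generated by $D$ and the $z_j$ of earlier stages. By induction on the stage, every $z_l$ is integral over $D$. The two rings have the same fraction field, so the claim follows.
\end{proof}

Lemma \ref{cosets} and Proposition \ref{smooth} prove case {\bf a} of Proposition \ref{key}.

\subsection{Description at infinity}\label{atinfinity}
Let $\Lambda=k[F]$ be the twisted polynomial ring, with $Fa=a^pF$. As $k$ is perfect, $\Lambda$ is a left and right principal ideal domain, and finitely generated torsion-free $\Lambda$-modules are free.

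The additive polynomials on $V=\bA^n$ form a free left $\Lambda$-module $M$ of rank $n$, with $Fy=y^p$. Every basis of $M$ is a system of coordinates on $V$. In any $\Lambda$-module we write $y^{p^e}$ for $F^ey$.

\subsubsection{A single block}

\begin{lem}\label{basis}
Let $C$ be a block. Let $\bar M$ be a free $\Lambda$-module of rank $c$, and let $L_i\in\bar M$, $i\in C$, generate a submodule of rank $c$. There are a basis $y_1,\dots,y_c$ of $\bar M$ and symbols $\tau_1,\dots,\tau_c$ of $C$ with the following properties.
\begin{enumerate}
\item[\bf i.] Each $L_i$ is a $k$-linear combination of elements $y_l^q$ with $\tau_l^q\preceq t_i$.
\item[\bf ii.] For all sufficiently large $q$, each $y_l^q$ is a $k$-linear combination of elements $L_i^{q'}$ with $t_i^{q'}\preceq\tau_l^q$, and of elements $y_j^{q'}$ with $q'<q$ and $\tau_j^{q'}\preceq\tau_l^q$.
\end{enumerate}
\end{lem}

\begin{proof}
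Let $K=k((F^{-1}))$ be the twisted Laurent series field, and let $R=k[[F^{-1}]]$. Regard $\bar M=\Lambda^c$ as a subset of $K^c$. For a symbol $\theta$ of $C$, let $H_\theta\subset K^c$ be the $R$-module generated by all $F^eL_i$ with $e\in\bZ$ and $t_i^{p^e}\preceq\theta$.

This module is finitely generated, since for each $i$ only the largest $e$ is needed. It spans $K^c$, and $H_{\theta^p}=FH_\theta$. So the spaces $E_\theta=\bar M\cap H_\theta$ increase with $\theta$ and exhaust $\bar M$. For small $\theta$ we have $H_\theta\subset F^{-1}R^c$, and hence $E_\theta=0$.

The $k$-vector space $\bar M/F\bar M$ has dimension $c$. Choose $y_l\in E_{\tau_l}$, $1\le l\le c$, such that for every $\theta$ the $y_l$ with $\tau_l\preceq\theta$ give a basis of the image of $E_\theta$ in $\bar M/F\bar M$.

We claim that $E_\theta$ is spanned by the $y_l^q$ with $\tau_l^q\preceq\theta$. Given $y\in E_\theta$, we may subtract a combination of the $y_l$ with $\tau_l\preceq\theta$ and assume $y=Fy'$ with $y'\in\bar M$. Then $y'\in E_{\theta^{1/p}}$, and the claim follows by induction on $\theta$. Thus the $c$ elements $y_l$ generate $\bar M$, so they form a basis. Since $L_i\in E_{t_i}$, we also get {\bf i}.

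For {\bf ii}, note that $y_l^q\in H_{\tau_l^q}$. So
$$y_l^q=\sum_{i,e}a_{ie}F^eL_i,\qquad a_{ie}\in k,$$
where the series runs over the pairs with $t_i^{p^e}\preceq\tau_l^q$. There are finitely many terms with $e\ge0$, and they have the required form. The sum of the other terms lies in $\bar M\cap H_\eta=E_\eta$, where $\eta=\max_{i\in C}t_i$. By the claim, $E_\eta$ is spanned by the finitely many $y_j^{q'}$ with $\tau_j^{q'}\preceq\eta$. These have the required form once $q$ is large.
\end{proof}

\subsubsection{Proof of Proposition \ref{key}, case {\bf b}}
The variety $X$ is covered by affine open sets $X_S$, indexed by the subsets $S\subset\{1,\dots,m\}$. The ring of $X_S$ is the integral closure in $k(V)$ of
$$k[\,1/P_i\ (i\in S),\ P_j\ (j\notin S)\,].$$
On $X_S$ we have $I_i=(1/P_i)$ for $i\in S$, and $I_{m+j}=(P_j)$ for $j\notin S$, $j\le m'$. The other ideals are trivial.

On the part of $W_{\sigma_N,p^N}$ over $X_S$, the functions $t_iP_i$, $i\in S$, are units, and $1/P_i=t_i/(t_iP_i)$. This part is therefore an open subset of the spectrum of the integral closure, in $k(V)(t^{1/p^N})$, of
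$$D=A_N[\,P_j\ (j\notin S),\ \ P_j/t_{m+j}\ (j\notin S,\ j\le m'),\ \ t_iP_i\ (i\in S)\,].$$
We show that this integral closure is smooth over $A_N$ for large $N$. Write $P_i=L_i-c_i$.

Let $M_0\subset M$ be the saturation of the submodule generated by the $L_j$ with $j\notin S$. It is a direct summand, so it is the module of additive polynomials on a quotient vector group $V_0$ of $V$. Every element of $M_0$ is integral over $k[P_j : j\notin S]$, and hence so is $k[V_0]$.

The equations $P_j=0$, $j\notin S$, define cosets in $V_0$. By Lemma \ref{cosets} and Proposition \ref{smooth}, the normalization $D_0$ of
$$(k[V_0]\otimes A_N)[\,P_j/t_{m+j} : j\notin S,\ j\le m'\,]$$
is smooth over $A_N$ for large $N$. Its elements are integral over $D$.

List the blocks $C_1,C_2,\dots$ of $S$, this time from the lowest to the highest. Let $M_h$ be the saturation of $M_{h-1}+\sum_{i\in C_h}\Lambda L_i$. The last of the modules $M_0,M_1,\dots$ is $M$, because $V\to\bA^m$ is finite.

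Apply Lemma \ref{basis} to $M_h/M_{h-1}$, lift the basis to $M_h$, and call the lifts the $y_l$ of stage $h$. The $y_l$ of all stages, together with a basis of $M_0$, form a basis of $M$. Put $z_l=\tau_ly_l$, and let $D_h$ be generated over $D_0$ by the $z_l$ of stages $\le h$. The last of these rings, $D'$, is a polynomial ring over $D_0$. It is smooth over $A_N$, hence normal, and its fraction field is $k(V)(t^{1/p^N})$.

An element $y\in M_{h-1}$ is the sum of an element of $M_0$ and a combination of powers $y_j^q$ of stages $<h$. A symbol $\theta$ of $C_h$ exceeds all the corresponding $\tau_j^q$. So (\ref{ratio}) gives
\begin{equation}\label{lower}
\theta y\in D_{h-1}\qquad\text{for large }N.
\end{equation}

The relations {\bf i} and {\bf ii} of stage $h$ hold in $M$ up to elements of $M_{h-1}$. Multiply {\bf i} by $t_i$, and use (\ref{ratio}) and (\ref{lower}). This gives $t_iL_i\in D'$, and therefore $D\subset D'$.

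Multiply {\bf ii} by $\tau_l^q$, using one large $q$ for all $l$. For $l$ of stage $h$ we obtain
$$z_l^q\in D_{h-1}[t_iP_i : i\in C_h]+\sum_{j\text{ of stage }h}\ \sum_{q'<q}A_N\,z_j^{q'}.$$
These relations lower the total degree of any monomial in the $z_l$ of stage $h$ which has an exponent $\ge q$. Hence $D_h$ is finite over $D_{h-1}[t_iP_i : i\in C_h]$. By induction on $h$, the ring $D'$ is integral over $D$. So $D'$ is the integral closure of $D$, and Proposition \ref{key} is proved. \qed

\subsection{Removing the stabilizers}
The field $k$ is again an arbitrary perfect field.

\begin{prp}\label{resolve}
In the situation of \ref{family}, suppose that $(\sigma,Q)$ is good for every maximal cone $\sigma$ of $\Sigma_N$. Then there is a projective birational morphism $Y\to X$, an isomorphism over $U$, such that $Y$ is smooth, $Y\setminus U$ is a strict normal crossings divisor, and every $I_i\cO_Y$ is invertible.
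\end{prp}

\begin{proof}
The subdivision $\Sigma_N$ is cut out by hyperplanes, so it is projective. By \cite[Ch.~I]{KKMS} it has a smooth refinement $\Sigma$ which is projective over $\bR^r_{\ge0}$. For $\sigma\in\Sigma$, the maps $W_{\sigma,Q}\to T_{\sigma,Q}$ glue to a morphism $W\to T$. It is smooth by Lemma \ref{basechange}, and $T$ is a smooth toric variety.

The torus $\bT$ acts on $W$, since an action of a smooth group lifts to the normalization. The stack $\cX=[W/\bT]$ is smooth and contains $U$ as a dense open. The toric divisors of $T$ induce smooth divisors on $\cX$ with normal crossings, whose union is $\cX\setminus U$.

We next identify the coarse space. Let $X_0$ be the blowup of $X$ along $\prod I_i$. Take an affine open $O\subset X_0$ on which each $I_i$ has a generator $g_i$. For $\sigma\in\Sigma$, let $B_\sigma$ be the normalization of
$$\cO(O)[\,g^a : a\in\sigma^\vee\cap\bZ^r\,].$$
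The spectra of these rings glue to a variety $X_\Sigma$. If $\Sigma$ is defined by the monomial ideal $(t^a : a\in\mathcal A)$, then $X_\Sigma$ is the normalized blowup of $X_0$ along $\sum_{a\in\mathcal A}\prod_i I_i^{a_i}$. In particular it is projective over $X$.

Since $I_i\cO_W=(t_i)$, the variety $W$ maps to $X_0$, and the functions $u_i=g_i/t_i$ are units over $O$. We have $g^a=u^at^a$. It follows that $W$ maps to $X_\Sigma$, and that the inverse image of $\Spec B_\sigma$ is $\Spec B$, where $B$ is the integral closure of $B_\sigma[u_1^{\pm1},\dots,u_r^{\pm1}]$ in $k(X)(t^{1/Q})$.

The ring $B$ is graded by $\frac1Q\bZ^r$. By normality, its part with degrees in $\bZ^r$ is $B_\sigma[u^{\pm1}]$. The map $u^{-1}:\Spec B\to\bT/\mu_Q^r$ is equivariant, so
$$[\Spec B/\bT]=[\Spec\bar B/\mu_Q^r],\qquad\bar B=B/(u_1-1,\dots,u_r-1).$$
Here $\bar B$ is finite over its ring of invariants, which is $B_\sigma$. Thus $\cX$ is tame with diagonalizable stabilizers, and its coarse space is $X_\Sigma$.

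Apply Theorem \ref{bergh} to $\cX$, and let $Y$ be the resulting coarse space. Use functoriality for $U\to\cX$ and for the smooth morphism $U\to\Spec k$. It shows that all centers are disjoint from $U$. So $Y\to X$ is an isomorphism over $U$, and $Y\setminus U$ is the strict normal crossings boundary.

A root construction does not change the coarse space. A blowup induces a projective morphism of coarse spaces, since a power of its relatively ample bundle descends. Hence $Y\to X$ is projective. It factors through $X_0$, so the $I_i\cO_Y$ are invertible.
\end{proof}

\subsection{Conclusion of proof}
Theorems \ref{groups} and \ref{infinity} follow from Propositions \ref{key} and \ref{resolve}.

For Corollary \ref{quotients}, let $V=\bG_a^n/\Gamma$. This is a smooth connected commutative affine group killed by $p$. As $k$ is perfect, it is isomorphic to $\bG_a^n$ \cite[Theorem B.2.5]{CGP}. Let $\Gamma_i\subset k$ be the $i$-th projection of $\Gamma$, and put
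$$P_i=\prod_{\gamma\in\Gamma_i}(x_i-\gamma).$$
These polynomials are additive and $\Gamma$-invariant, so they are additive polynomials on $V$. They define a finite morphism $(\bP^1)^n/\Gamma\to(\bP^1)^n$, under which the inverse image of $\bA^n$ is $V$. The normal variety $(\bP^1)^n/\Gamma$ is therefore the variety $X$ of Theorem \ref{infinity}. Apply that theorem with $m'=0$. \qed

\begin{rem}
The roots of the $t_i$ are needed. Take $I_1=(y)$ and $I_2=(y-x^p)$ on $\bG_a^2$, and the cone $w_1\le w_2$. The coordinates on the fibers are
$$x/t_1^{1/p}\qquad\text{and}\qquad(y-x^p)/t_2.$$
Correspondingly, the blowup of $I_1+I_2$ has a singular point $x^p=yz$ at which the boundary has only one branch. This is the pre-toroidal situation of \cite{AdJ}, with the group scheme $\mu_p$ in place of a finite group.
\end{rem}

\end{document}
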